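\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\dga}{\mathrm{dga}}
\newcommand{\alg}{\text{-}\mathrm{alg}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\textbf{Homotopy finiteness of dg-algebras\\ of finite cohomological dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en proved that smooth and proper dg-algebras, and the morphisms between them, can be recovered up to homotopy from the underlying $\A_n$-structures when $n$ is large. We give a short proof, using a truncated bar construction, the ghost lemma and a mapping telescope. It works over any commutative ring and needs neither properness nor localization on the base. It also shows that $n=2d+3$ suffices in cohomological dimension at most $d$.
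\end{abstract}

\tableofcontents

\section{Introduction}

Over a commutative ring $k$, every dg-algebra $B$ has an underlying $\A_n$-algebra $i_n^*B$. Up to homotopy, this retains the product and its associativity coherences in arity at most $n$. To\"en's homotopy finiteness theorem \cite{To} says that for smooth and proper dg-algebras a finite $n$ is enough to recover $B$. The purpose of this note is to prove that theorem by elementary homological algebra. Its qualitative form is the following, in which properness turns out to be unnecessary.

\begin{thm}[see Cor.~\ref{cmain}]\label{ti1}
For every smooth $k$-dg-algebra $B$ there is an integer $n$ with the following properties, for all $k$-dg-algebras $B'$.
\begin{enumerate}
\item If $i_n^*B$ and $i_n^*B'$ are quasi-isomorphic, then so are $B$ and $B'$.
\item The map $[B,B']\to[i_n^*B,i_n^*B']$ between sets of homotopy classes is injective.
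\end{enumerate}
\end{thm}

The strong form concerns mapping spaces, and bounds $n$ in terms of the \emph{cohomological dimension} introduced in \cite{To} (see Def.~\ref{dcd}). We write $\LL(i_n)_!$ for the derived left adjoint of $i_n^*$.

\begin{thm}[see Thm.~\ref{tmain}]\label{ti2}
Let $k$ be any commutative ring, $B$ a $k$-dg-algebra of cohomological dimension at most $d$, and $n\geq 2d+3$.
\begin{enumerate}
\item The counit $\LL(i_n)_!i_n^*B\to B$ has a section in the homotopy category of dg-algebras.
\item For every $k$-dg-algebra $B'$, the maps
\[
\Map(B,B')\to \Map(i_n^*B,i_n^*B'),\qquad
\Map^{eq}(B,B')\to \Map^{eq}(i_n^*B,i_n^*B')
\]
have retractions up to homotopy.
\end{enumerate}
\end{thm}

The final theorem of \cite{To} (Thm.~4.7 there, which contains Thm.~1.2 and Thm.~4.1) assumes that $B$ and $B'$ are both smooth, proper, of cohomological dimension at most $d$ and of a given type $\nu$, that is, with prescribed bounds on the cohomology of their fibres. It gives the two conclusions above Zariski locally on $\mathrm{Spec}\,k$, for an unspecified integer $n(\nu,d)$. Theorem~\ref{ti2} implies it, with $n(\nu,d)=2d+3$ and the trivial covering. We have not tried to optimize this bound. The consequence for minimal models, \cite[Cor.~1.3]{To}, becomes effective as well.

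\begin{cor}\label{ci}
Let $k$ be a field. Let $(V,\mu_i)$ and $(V,\mu'_i)$ be minimal $\A_\infty$-algebras on the same graded vector space, weakly equivalent to dg-algebras $B$ and $B'$. If $B$ has cohomological dimension at most $d$, and $\mu_i=\mu_i'$ for $i\leq 2d+3$, then the two structures are $\A_\infty$-isomorphic.
\end{cor}

The proof in \cite{To}, the only one we know of, has three main ingredients. The first is the theorem of To\"en and Vaqui\'e that smooth and proper dg-algebras are homotopically finitely presented \cite[Cor.~2.12, 2.13]{TV}. The second, needed for $\Map^{eq}$, is the representability of the functor of equivalences by a commutative ring spectrum. The third, needed for uniformity, is a quasi-compactness theorem for families of dg-algebras. We neither use nor reprove any of these.

Instead we prove one statement, Proposition~\ref{prect}: for any $\A_n$-morphism $B\to C$ preserving the class of the unit, some morphism of dg-algebras has the same effect on cohomology. Agreement on cohomology is all that is needed, because cohomology detects equivalences. To construct the morphism, note that the bar construction of the $\A_n$-morphism, cut off at length $j\leq n$, is an honest $B$-$C$-bimodule $M_j$. The bound on the cohomological dimension yields an endomorphism of $M_{d+1}$ which acts on cohomology as a projector onto a copy of $H(C)$. Its telescope is a bimodule that is free of rank one over $C$ up to quasi-isomorphism, and such a bimodule defines a morphism $B\to C$.

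The individual tools are classical. Truncated bar constructions go back to Stasheff \cite{St}; for $\A_n$-modules see Granja and Hollander \cite{GH}. The ghost lemma is due to Kelly \cite{Kel} and was developed by Christensen \cite{Ch}. The telescope is that of B\"okstedt and Neeman \cite{BN}. Splitting the desired object off a long truncated resolution is a device familiar from Orlov's construction of Fourier--Mukai kernels \cite{Or}. Passing between morphisms and bimodules is standard in derived Morita theory, and also underlies \cite{TV}; we do it with triangular matrices, in the manner of Keller \cite{Ke3}.

Rectification results close to Proposition~\ref{prect} are known in special situations. Keller \cite{Ke1} lifts homotopy actions to bimodule complexes under a vanishing condition on negative extensions. Rizzardo and Van den Bergh \cite[Prop.~B]{RV} lift actions of ordinary algebras of Hochschild dimension at most $2$. Ramzi \cite[Thm.~A]{Ra} proves a sharper result for separable algebras, which is the case $d=0$. There is also an analogy with Hess's theorem on rational Lusternik--Schnirelmann category \cite{He}, where a splitting of modules is promoted to a splitting of algebras.

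\bigskip

\noindent\textbf{Conventions and notation.}
Complexes are unbounded and cohomologically graded, differentials are written $\partial$, and $\otimes$ means $\otimes_k$. We write $H(X)$ for total cohomology and $\overline{c}$ for the class of a cocycle $c$. Dg-algebras are unital, except in \S\ref{snonunital}, and their category is denoted $\dga$. All model structures have the quasi-isomorphisms as weak equivalences and the surjections as fibrations. As usual $\Ho$ is the homotopy category, $\Map$ is the derived mapping space \cite{Ho}, and $\Map^{eq}$ is the union of the components consisting of equivalences. Recall that tensoring with a cofibrant complex preserves quasi-isomorphisms, and that a quasi-isomorphism between cofibrant complexes is a homotopy equivalence. Cofibrant dg-algebras are cofibrant as complexes \cite[Thm.~4.1]{SS}. All our statements are invariant under quasi-isomorphism, so \emph{we always assume that $B$ is cofibrant as a complex}.

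\section{Dg-algebras}

In this section $B$ and $C$ are dg-algebras over a commutative ring $k$.

\subsection{Derived categories of bimodules}

Let $D(B,C)$ be the derived category of dg $B$-$C$-bimodules, and $D(C^{op})$ that of right dg $C$-modules. The forgetful functor $D(B,C)\to D(C^{op})$ has the left adjoint $W\mapsto B\otimes W$. The first lemma turns a bimodule of rank one into a morphism.

\begin{lem}\label{lpointed}
Let $X$ be a dg $B$-$C$-bimodule and $z\in X^0$ a cocycle such that $c\mapsto zc$ is a quasi-isomorphism $C\to X$. Then there is a morphism $f:B\to C$ in $\Ho(\dga)$ such that $\beta\,\overline z=\overline z\,H(f)(\beta)$ for all $\beta\in H(B)$.
\end{lem}

\begin{proof}
Put $E^p=B^p\oplus X^{p-1}\oplus C^p$, and define
\begin{align*}
(b,m,c)(b',m',c')&=(bb',\ (-1)^{|b|}bm'+mc',\ cc'),\\
\partial(b,m,c)&=(\partial b,\ zc-bz-\partial m,\ \partial c).
\end{align*}
This is the dg-algebra of triangular matrices
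$\left(\begin{smallmatrix}B&X[-1]\\0&C\end{smallmatrix}\right)$,
with differential twisted by the commutator with the square-zero cocycle $z$, now of degree one. The projections $B\leftarrow E\to C$ are morphisms of dg-algebras. The first is surjective, and its kernel is a shift of the cone of $C\to X$, so it is a quasi-isomorphism. The two projections thus define a morphism $f$ in $\Ho(\dga)$. The formula follows because $\overline b\,\overline z=\overline z\,\overline c$ for every cocycle $(b,m,c)$.
\end{proof}

\subsection{Cohomological dimension and ghosts}

Put $B^e=B\otimes B^{op}$. Recall that $B$ is \emph{smooth} if it is a perfect (equivalently, compact) object of $D(B,B)$. Let $\mathcal R_*\to B$ be the standard simplicial resolution of the $B^e$-module $B$, with $\mathcal R_j=(B^e)^{\otimes (j+1)}\otimes B$. Let $|Sq_j\mathcal R_*|$ be the homotopy colimit of its restriction to $\Delta^{op}_{\leq j}$.

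\begin{df}[{\cite[Def.~2.6]{To}}]\label{dcd}
The dg-algebra $B$ has \emph{cohomological dimension at most $d$} if $|Sq_d\mathcal R_*|\to B$ has a section in $D(B,B)$.
\end{df}

Replacing $B^e$ by a cofibrant model, as in \cite{To}, gives a levelwise quasi-isomorphic resolution and hence the same notion. We use the definition only through the following condition.

\begin{quote}
$(C_d)$\quad The bimodule $B$ is a retract of the last term of a sequence $0=P_{-1}\to P_0\to\dots\to P_d$ in $D(B,B)$, in which the cone of each arrow is a direct summand of $B\otimes V\otimes B$ for some complex $V$.
\end{quote}

\begin{lem}\label{lcd}
If $B$ has cohomological dimension at most $d$, it satisfies $(C_d)$. If $B$ is smooth, it has finite cohomological dimension.
\end{lem}

\begin{proof}
By the Dold--Kan correspondence, $P_j=|Sq_j\mathcal R_*|$ is the total complex of the part $K_j\to\dots\to K_0$ of the normalized complex of $\mathcal R_*$ (see also \cite[\S1.2.4]{Lu}). The cone of $P_{j-1}\to P_j$ is $K_j[j]$, and $K_j$ is a direct summand of $\mathcal R_j$, which has the form $B\otimes V\otimes B$. This proves the first assertion. Moreover $B$ is the homotopy colimit of the $P_j$. If $B$ is compact, its identity therefore factors through one of them.
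\end{proof}

Call a morphism of $D(B,C)$ a \emph{ghost} if its image in $D(C^{op})$ is zero.

\begin{lem}[Ghost lemma]\label{lghost}
If $B$ satisfies $(C_d)$, any composite of $d+1$ ghosts $Y_0\to Y_1\to\dots\to Y_{d+1}$ in $D(B,C)$ is zero.
\end{lem}

\begin{proof}
Put $P'_j=P_j\otimes^{\LL}_BY_0$. Then there is a split epimorphism $P'_d\to Y_0$, and the cone $Z_j$ of $P'_{j-1}\to P'_j$ is a direct summand of a bimodule $B\otimes W$, with $W=V\otimes^{\LL}Y_0$. By adjunction, any morphism with source $Z_j$ becomes zero when followed by a ghost.

We claim that the composite $P'_j\to P'_d\to Y_0\to Y_{j+1}$ is zero for $-1\leq j\leq d$. This is clear for $j=-1$. If it holds for $j-1$, then $P'_j\to Y_j$ factors through $Z_j$, and so is killed by the ghost $Y_j\to Y_{j+1}$. The case $j=d$ proves the lemma.
\end{proof}

\subsection{Dg-algebras and $\A_n$-algebras}\label{sAn}

For $n\geq2$, let $\A_n$ be the non-symmetric dg operad freely generated by operations $\mu_2,\dots,\mu_n$, with Stasheff's differential. An $\A_n$-algebra structure on a complex $Q$ amounts to a square-zero coderivation of degree one on the truncated tensor coalgebra
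\[
T_n=\bigoplus_{p=0}^n Q[1]^{\otimes p},
\]
vanishing on $k$ and extending the differential of $Q[1]$. We write $[a_1|\dots|a_p]$ for elements of $T_n$. Signs are chosen so that the first two components of the coderivation are $[a]\mapsto-[\partial a]$ and $[a|a']\mapsto(-1)^{|a|+1}[\mu_2(a,a')]$. A dg-algebra is an $\A_n$-algebra with $\mu_i=0$ for $i\geq3$.

Algebras over any non-symmetric dg operad, with their strict morphisms, form a cofibrantly generated model category, and restriction along a morphism of operads is a right Quillen functor \cite[Thm.~1.3]{Mu}.

\begin{lem}\label{lspan}
Every morphism $B\to C$ in $\Ho(\A_n\alg)$ is represented by strict morphisms $B\xleftarrow{q}Q\xrightarrow{g}C$, where $q$ is a quasi-isomorphism and $Q$ is cofibrant as a complex.
\end{lem}

\begin{proof}
All objects are fibrant, so we can take for $Q$ the cellular replacement of $B$ given by the small object argument. It has a $k$-basis of planar trees, with vertices of arities between $2$ and $n$ and with leaves labelled by generators. The differential of a generator involves only earlier generators. Define the weight of a tree as the sum of the weights of its leaves, plus $i-2$ for each vertex of arity $i$. Here each generator $v$ is inductively given a weight in $\mathbb N$ larger than that of the finitely many trees occurring in $\partial v$. Then $\partial$ strictly lowers weights, so the complex $Q$ is semi-free, hence cofibrant.
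\end{proof}

The algebras in \cite{To} are unital, and there are several ways to give a unit to an $\A_n$-algebra. The choice will not matter. Let $u\mathcal Ass$ be the operad of unital associative algebras. Fix any factorization $\A_n\to\A_n^u\to u\mathcal Ass$ of the canonical morphism such that $\A^u_n(0)$ contains a cocycle $e$ of degree zero lifting the unit. This covers both strict units and units up to homotopy. We obtain a Quillen adjunction
\[
(i_n)_!:\A_n^u\alg\rightleftarrows\dga:i_n^*.
\]
Forgetting the unit, a morphism $i_n^*B\to i_n^*C$ in $\Ho(\A^u_n\alg)$ gives a morphism $B\to C$ in $\Ho(\A_n\alg)$. It preserves the class of $e$, so it sends $1\in H(B)$ to $1\in H(C)$. The convention in which units are dropped on both sides is treated in \S\ref{snonunital}.

\section{Rectification of $\A_n$-morphisms}

This section proves the following statement, from which everything else follows formally.

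\begin{prop}\label{prect}
Let $B$ be a dg-algebra satisfying $(C_d)$, let $C$ be any dg-algebra, and let $n\geq 2d+3$. Consider a morphism $B\to C$ in $\Ho(\A_n\alg)$ whose effect on cohomology $\phi:H(B)\to H(C)$ satisfies $\phi(1)=1$. Then there is a morphism $f:B\to C$ in $\Ho(\dga)$ with $H(f)=\phi$.
\end{prop}

We represent the given morphism by $B\xleftarrow{q}Q\xrightarrow{g}C$ as in Lemma~\ref{lspan}, so that $\phi=H(g)H(q)^{-1}$.

\subsection{The truncated bar construction}

For $0\leq j\leq n$, let $T_j\subset T_n$ consist of the tensors of length at most $j$. Put
\[
M_j=B\otimes T_j\otimes C,\qquad N_j=T_j\otimes C,\qquad M_{-1}=0.
\]
These carry the usual bar differentials. On $M_j$, the differential is the sum of the tensor product differential and the two end terms
\begin{align*}
b[a_1|\dots|a_p]c&\longmapsto(-1)^{|b|}\;b\,q(a_1)[a_2|\dots|a_p]c,\\
b[a_1|\dots|a_p]c&\longmapsto-(-1)^{|b|+\sum_{i<p}(|a_i|-1)}\;b[a_1|\dots|a_{p-1}]\,g(a_p)c,
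\end{align*}
both of which are zero for $p=0$. On $N_j$ we omit $b$ and the first end term. These differentials square to zero because the strict morphisms $q$ and $g$ define twisting cochains $T_n\to B$ and $T_n\to C$. Only operations of arity at most $n$ occur.

Thus $M_0\subset\dots\subset M_n$ are dg $B$-$C$-bimodules, and $C=N_0\subset\dots\subset N_n$ are right dg $C$-modules. Let $x\in H^0(M_j)$ be the class of $1[\,]1$.

\begin{lem}\label{lbar}
\begin{enumerate}
\item For $-1\leq i<j<n$, the natural map $M_j/M_i\to M_{j+1}/M_{i+1}$ is a ghost.
\item For $0\leq j<n$ there are maps $\pi:H(M_j)\to H(C)$, compatible with the inclusions between the $M_j$, such that:
\begin{enumerate}
\item the image of $y\in H(M_j)$ in $H(M_{j+1})$ is $x\,\pi(y)$;
\item $\pi(\beta x\gamma)=\phi(\beta)\gamma$ for all $\beta\in H(B)$ and $\gamma\in H(C)$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
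Consider the right $C$-linear map $h:N_n\to M_n$, $h(w)=1\otimes w$. Its failure to be a chain map is the first end term:
\begin{equation}\label{etheta}
\theta:=\partial h-h\partial,\qquad
\theta([a_1|\dots|a_p]c)=q(a_1)[a_2|\dots|a_p]c,\qquad \theta(N_0)=0.
\end{equation}
Hence $\partial\theta=-\theta\partial$, and for $-1\leq i<j<n$ we obtain a morphism of right dg $C$-modules
\begin{equation}\label{eqis}
\theta:N_{j+1}/N_{i+1}\longrightarrow (M_j/M_i)[1].
\end{equation}
On the graded pieces of the finite filtrations by length, this is the tensor product of the homotopy equivalence $q[1]$ with the identity of $Q[1]^{\otimes p}\otimes C$. So \eqref{eqis} is a quasi-isomorphism.

(1) The map $h$ descends to $N_{j+1}/N_{i+1}\to M_{j+1}/M_{i+1}$. By \eqref{etheta}, it is a $C$-linear null-homotopy of the composite of \eqref{eqis} with the shift of $M_j/M_i\to M_{j+1}/M_{i+1}$. The latter map is therefore zero in $D(C^{op})$.

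(2) Take $i=-1$ in \eqref{eqis}. Let $\pi$ be $H(\theta)^{-1}$ followed by minus the connecting map of
\[
0\to C\to N_{j+1}\to N_{j+1}/N_0\to0.
\]
This is compatible with the inclusions. Explicitly, every $y\in H(M_j)$ is the class of $\theta(w)$ for some $w\in N_{j+1}$ with $\partial w=-[\,]c\in N_0$, and then $\pi(y)=\overline c$. By \eqref{etheta} we have $\theta(w)=\partial h(w)+1[\,]c$ in $M_{j+1}$, which proves (a).

For (b), choose cocycles $a\in Q$ and $c\in C$ with $\overline{q(a)}=\beta$ and $\overline c=\gamma$, and take $w=[a]c$. Then $\theta(w)=q(a)[\,]c$ and $\partial w=-[\,]g(a)c$.
\end{proof}

\subsection{Proof of the proposition}

By Lemma~\ref{lbar}(1), the $d+1$ maps
\[
M_{d+1}\longrightarrow M_{d+2}/M_0\longrightarrow M_{d+3}/M_1\longrightarrow\cdots\longrightarrow M_{2d+2}/M_d
\]
are ghosts. Their composite is zero by Lemma~\ref{lghost}. Hence the inclusion $M_{d+1}\subset M_{2d+2}$ factors in $D(B,C)$ as
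\[
M_{d+1}\xrightarrow{\ r\ }M_d\subset M_{2d+2}.
\]
Let $u$ be the endomorphism $M_{d+1}\xrightarrow{r}M_d\subset M_{d+1}$ in $D(B,C)$.

We compute its effect on a class $y\in H(M_{d+1})$. The classes $y$ and $r(y)$ have the same image in $H(M_{2d+2})$, where $\pi$ is defined because $2d+2<n$. So $\pi(r(y))=\pi(y)$, and (a) gives
\[
u(y)=x\,\pi(y).
\]
Since $\phi(1)=1$, (b) gives $\pi(x\gamma)=\gamma$. Therefore $H(u)$ is a projector, and $\gamma\mapsto x\gamma$ is an isomorphism from $H(C)$ onto its image. Applying (a) and (b) to $\beta x\in H(M_0)$, we also get
\begin{equation}\label{ecomm}
\beta x=x\,\phi(\beta)\quad\text{in } H(M_{d+1}),\text{ for all }\beta\in H(B).
\end{equation}

Let $X\in D(B,C)$ be the telescope of
\[
M_{d+1}\xrightarrow{u}M_{d+1}\xrightarrow{u}M_{d+1}\xrightarrow{u}\cdots,
\]
that is, the cone of the endomorphism $\id-\mathrm{shift}\circ u$ of $\bigoplus_{\mathbb N}M_{d+1}$. Its cohomology is the colimit of the cohomologies. So the canonical morphism $M_{d+1}\to X$ from the first term maps the image of the projector $H(u)$ isomorphically onto $H(X)$.

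Choose a cocycle $z\in X^0$ representing the image of $x$. We have just shown that $c\mapsto zc$ is a quasi-isomorphism $C\to X$. Lemma~\ref{lpointed} provides $f:B\to C$ in $\Ho(\dga)$, and by \eqref{ecomm}
\[
\overline z\,H(f)(\beta)=\beta\,\overline z=\overline z\,\phi(\beta).
\]
Thus $H(f)=\phi$, which proves Proposition~\ref{prect}.\hfill$\Box$

\section{The homotopy finiteness theorem}

By Lemma~\ref{lcd}, the following statement contains Theorem~\ref{ti2}.

\begin{thm}\label{tmain}
Let $k$ be a commutative ring, $B$ a $k$-dg-algebra satisfying $(C_d)$, and $n\geq2d+3$.
\begin{enumerate}
\item The counit $\varepsilon:\LL(i_n)_!i_n^*B\to B$ has a section in $\Ho(\dga)$.
\item For every $k$-dg-algebra $B'$, the maps
\begin{align*}
\Map_{\dga}(B,B')&\longrightarrow\Map_{\A_n^u\alg}(i_n^*B,i_n^*B'),\\
\Map^{eq}_{\dga}(B,B')&\longrightarrow\Map^{eq}_{\A_n^u\alg}(i_n^*B,i_n^*B')
\end{align*}
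have retractions in the homotopy category of simplicial sets.
\end{enumerate}
\end{thm}

We first record what this gives for smooth dg-algebras, namely Theorem~\ref{ti1} and the form with base change found in \cite[Cor.~4.6]{To}.

\begin{cor}\label{cmain}
If $B$ is smooth, there is an integer $n$ such that the conclusions of Theorem~\ref{tmain} hold for $B\otimes k'$ over $k'$, for every commutative $k$-algebra $k'$. For this $n$, both assertions of Theorem~\ref{ti1} hold.
\end{cor}

\begin{proof}
By Lemma~\ref{lcd}, $B$ satisfies $(C_d)$ for some $d$, and this condition is preserved by $-\otimes^{\LL}k'$. Take $n=2d+3$. The first retraction in Theorem~\ref{tmain}(2) gives injectivity on $\pi_0$. The second shows that $\Map^{eq}(B,B')$ is non-empty whenever $\Map^{eq}(i_n^*B,i_n^*B')$ is.
\end{proof}

\subsection{Proof of the theorem}\label{sproof}

Put $U=\LL(i_n)_!i_n^*B$, and let $\eta:i_n^*B\to i_n^*U$ be the unit of the derived adjunction. Then $H(\varepsilon)H(\eta)=\id$, and $H(\eta)(1)=1$ by \S\ref{sAn}.

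(1) Proposition~\ref{prect}, applied to $\eta$, gives $f:B\to U$ in $\Ho(\dga)$ with $H(f)=H(\eta)$. The morphism $\varepsilon f$ is the identity on cohomology, so it is an automorphism of $B$ in $\Ho(\dga)$. Then $\sigma=f\circ(\varepsilon f)^{-1}$ satisfies
\begin{equation}\label{esection}
\varepsilon\sigma=\id_B,\qquad H(\sigma)=H(\eta).
\end{equation}

(2) The derived adjunction identifies $\Map(i_n^*B,i_n^*B')$ with $\Map(U,B')$, and the first map of the statement with $\varepsilon^*$. So $\sigma^*$ is a retraction of this map. On components, it sends a morphism $\psi:i_n^*B\to i_n^*B'$ with adjoint $\widetilde\psi:U\to B'$ to $\widetilde\psi\sigma$. By \eqref{esection},
\[
H(\widetilde\psi\sigma)=H(\widetilde\psi)H(\eta)=H(\psi).
\]
Hence $\sigma^*$ sends equivalences to equivalences. As $\Map^{eq}$ is a union of components, $\sigma^*$ restricts to a retraction of the second map.\hfill$\Box$

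\begin{proof}[Proof of Corollary~\ref{ci}]
For $n=2d+3$, the identity of $V$ gives an isomorphism $B\to B'$ in $\Ho(\A_n\alg)$. On cohomology it is bijective and multiplicative, so it preserves the unit. By Proposition~\ref{prect}, the dg-algebras $B$ and $B'$ are quasi-isomorphic. Over a field, $\A_\infty$-quasi-isomorphisms have homotopy inverses, and those between minimal algebras are isomorphisms \cite[\S3]{Ke2}. The two minimal structures are therefore $\A_\infty$-isomorphic.
\end{proof}

\subsection{Morphisms without units}\label{snonunital}

One may prefer to compare the operad $\A_n$ itself with the operad of non-unital associative algebras. Theorem~\ref{tmain} holds in that setting too: $B$ is as before, but $\dga$ is replaced by the category of non-unital dg-algebras, and $\A_n^u$ by $\A_n$. It suffices to construct $\sigma$ satisfying \eqref{esection}, since part (2) then follows exactly as in \S\ref{sproof}.

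Choose a model of $U$ for which $\varepsilon:U\to B$ is an actual morphism, and write $(-)^+$ for the adjunction of a strict unit. The dg-algebra $B^+\cong k\times B$ satisfies $(C_d)$, with the sequence $P_j\oplus k$ for $0\leq j\leq d$. Indeed, $k$ and $B\otimes V\otimes B$ are direct summands of $B^+\otimes B^+$ and $B^+\otimes V\otimes B^+$ respectively.

Apply Proposition~\ref{prect} to $\eta^+:B^+\to U^+$. We obtain morphisms of unital dg-algebras $B^+\xleftarrow{\sim}E\xrightarrow{t}U^+$ inducing $H(\eta^+)$ on cohomology. In particular $\varepsilon^+t$ induces the same map on cohomology as $E\to B^+$, and is a quasi-isomorphism. Let $E_0=t^{-1}(U)$, and let $t_0:E_0\to U$ be the restriction of $t$. Then $E=k\oplus E_0$, so $\varepsilon t_0:E_0\to B$ is a quasi-isomorphism. The morphism $\sigma=t_0\circ(\varepsilon t_0)^{-1}$ satisfies \eqref{esection}.

\begin{thebibliography}{99}

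\bibitem{BN} M.~B\"okstedt, A.~Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. \textbf{86} (1993), 209--234.

\bibitem{Ch} J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{GH} G.~Granja, S.~Hollander, \emph{Realizing modules over the homology of a DGA}, arXiv:0708.2235.

\bibitem{He} K.~Hess, \emph{A proof of Ganea's conjecture for rational spaces}, Topology \textbf{30} (1991), 205--214.

\bibitem{Ho} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.

\bibitem{Ke1} B.~Keller, \emph{Bimodule complexes via strong homotopy actions}, arXiv:math/9910178.

\bibitem{Ke2} B.~Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem{Ke3} B.~Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

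\bibitem{Kel} G.~M.~Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem{Lu} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mu} F.~Muro, \emph{Homotopy theory of non-symmetric operads}, Algebr. Geom. Topol. \textbf{11} (2011), 1541--1599; arXiv:1101.1634.

\bibitem{Or} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. \textbf{84} (1997), 1361--1381.

\bibitem{Ra} M.~Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.

\bibitem{RV} A.~Rizzardo, M.~Van den Bergh, \emph{Scalar extensions of derived categories and non-Fourier--Mukai functors}, arXiv:1402.4506.

\bibitem{SS} S.~Schwede, B.~Shipley, \emph{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. \textbf{80} (2000), 491--511.

\bibitem{St} J.~Stasheff, \emph{Homotopy associativity of $H$-spaces I, II}, Trans. Amer. Math. Soc. \textbf{108} (1963), 275--312.

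\bibitem{To} B.~To\"en, \emph{Finitude homotopique des dg-alg\`ebres propres et lisses}, arXiv:math/0609762. Statement numbers refer to the version of September 2006.

\bibitem{TV} B.~To\"en, M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 387--444; arXiv:math/0503269.

\end{thebibliography}

\end{document}
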